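# Strict models for maps into equivariant classifying spaces of crossed complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Golasiński, Porter and Tonks describe the space of $G$-maps from $X$ into the classifying $G$-space of a simplicially enriched diagram of crossed complexes, using homotopy coherent transformations. We enlarge the class of coefficients. For every topological group $G$, we compute the function space from strict maps out of an object with one generator for each equivariant cell of $X$. For compact Lie groups we also determine the equivariant homotopy type of the full function space. We then prove a rigidity theorem for simplicially enriched diagrams. For compact Lie $G$, it shows that our class of classifying $G$-spaces is strictly larger exactly when $\dim G\ge2$. It also shows that the earlier description, in its stated form, is possible exactly when $\dim G\le1$.

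## 1. Introduction

Spaces are compactly generated weak Hausdorff, and subgroups are closed. Let $\mathcal O$ be the topological category of orbits $G/H$, and let $\mathcal S=\operatorname{Sing}\mathcal O$. For a $G$-space $Y$ put $Y^x=\operatorname{Map}_G(x,Y)$, so that $Y^{G/H}=Y^H$.

### Previous results

Brown and Higgins [BH2] proved that $\operatorname{Map}(X,BC)\simeq B\,\mathrm{CRS}(\Pi X,C)$ for a CW complex $X$ and a crossed complex $C$. Here $\Pi X$ is the fundamental crossed complex and $\mathrm{CRS}$ is the internal hom.

The equivariant theory uses the simplicial category $\underline{\mathrm{Crs}}$, whose composition is defined by the Alexander–Whitney map. Call a simplicial functor $C:\mathcal S^{op}\to\underline{\mathrm{Crs}}$ a **simplicial diagram**. It has a classifying $G$-space $B^GC$. Totally disconnected groups were treated in [BGPT1]. The main theorem of [BGPT2], Theorem 6.2, asserts for every topological group $G$ and every $G$-CW complex $X$ that

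$$\operatorname{Sing}\operatorname{Map}_G(X,B^GC)\simeq \operatorname{Coh}(D,C)\quad\text{for all simplicial diagrams }C. \tag{1}$$

Here $\operatorname{Coh}$ is the space of coherent transformations. The simplicial diagram $D=\underline{\pi R(X)}$ is to be obtained by rectifying a homotopy coherent diagram.

Later work supplies a cubical nonequivariant theory [BHS], a monoidal model structure on crossed complexes [AL], enriched forms of Elmendorf's theorem [GMR], and a theory of categories enriched in crossed complexes [St]. An abstract analogue of (1), for functors of $\infty$-categories, follows formally from Elmendorf's theorem and [Lu]. That analogue does not say which diagrams have strict models. To my knowledge, neither the extent of the class of simplicial diagrams nor the rectification in (1) has been re-examined.

### New results

Taking the fundamental crossed complex of the singular *cubical* set of each $\mathcal O(x,y)$ gives a category $\mathcal P$ enriched in crossed complexes. A **system** is a right $\mathcal P$-module: a family of crossed complexes $C(x)$ with associative unital maps $C(y)\otimes\mathcal P(x,y)\to C(x)$. The strict maps between two systems, with their homotopies and higher homotopies, form a crossed complex $\operatorname{HOM}(P,C)$. Write $[P,C]$ for its set of components.

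**Theorem A.** *Let $G$ be any topological group. There is a functor $B^G$ from systems to $G$-spaces, with $(B^GC)^H\simeq B(C(G/H))$, which has the following properties.*

1. *For each $G$-CW complex $X$ there is a system $P_X$, built freely with one $n$-dimensional generator at $G/H$ for each cell $G/H\times D^n$, such that, naturally in the system $C$,*
$$\operatorname{Map}_G(X,B^GC)\simeq B\operatorname{HOM}(P_X,C),\qquad [X,B^GC]_G\cong[P_X,C].$$
2. *Suppose that each $G/H\times X$ has the $G$-homotopy type of a $G$-CW complex. Then there is a system $C^X$, functorial in $C$, such that $\operatorname{Map}(X,B^GC)$ with the conjugation action is weakly $G$-equivalent to $B^G(C^X)$.*
3. *Every simplicial diagram defines a system with the same values, and with the same classifying $G$-space up to weak $G$-equivalence.*

The hypothesis in part 2 is automatic for discrete groups and, by [Il], for compact Lie groups.

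Next let $\mathcal D$ be the dg category of normalized chains on $\mathcal S$. Let $\tau\mathcal D$ be its quotient by all chains of degree at least $2$ and their boundaries. A **linear simplicial diagram** is a simplicial functor from $\mathcal S^{op}$ to nonnegatively graded chain complexes, again with Alexander–Whitney composition. Every such diagram is a dg $\mathcal D$-module.

**Theorem B (rigidity).** *Let $G$ be a compact Lie group. A nonnegatively graded dg $\mathcal D$-module is quasi-isomorphic to a linear simplicial diagram if and only if it is quasi-isomorphic to a $\tau\mathcal D$-module.*

*In particular, if $C$ is any simplicial diagram of crossed complexes, then $H_d(\mathcal O(x,y))$ acts as zero on the homology of the abelianization of $C$ for all $d\ge2$. The same holds with rational coefficients.*

**Theorem C.** *For a compact Lie group $G$ the following are equivalent.*

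- **(a)** $\dim G\le1$.
- **(b)** *Every system is weakly equivalent to a simplicial diagram.*
- **(c)** *For every system $C$, the $G$-space $B^GC$ is weakly $G$-equivalent to the classifying $G$-space of a simplicial diagram.*
- **(d)** *The classifying $G$-spaces of simplicial diagrams are closed, up to weak $G$-equivalence, under $\operatorname{Map}(X,-)$ for all $G$-CW complexes $X$.*
- **(e)** *For every $G$-CW complex $X$, some simplicial diagram $D$ satisfies (1).*

*If $\dim G\ge2$, then (d) and (e) fail for $X=G$, even with no naturality required in (1).*

Thus Theorem A covers all the targets of [BGPT2], removes the coherent transformations, and covers new $G$-homotopy types for every compact Lie group of dimension at least $2$.

For those groups it also corrects [BGPT2, Theorem 6.2], which cannot hold as stated. The faulty step is the final rectification. It uses a coherent Kan extension in $\underline{\mathrm{Crs}}$, but $C\otimes\pi K$ is a simplicial tensor only up to homotopy. The unrectified statement [BGPT2, Corollary 4.9] is not contradicted.

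Theorem A uses standard model category methods, together with the idea from [BHS] that cubical sets avoid the Eilenberg–Zilber maps. The main new ingredient is Proposition 5, which underlies Theorems B and C.

## 2. Background

We use the following published facts.

**(F1)** Crossed complexes form a combinatorial symmetric monoidal model category $\mathrm{Crs}$ whose unit is the point. Weak equivalences are detected by $\pi_0$, $\pi_1$ and $\pi_n=H_n$ for $n\ge2$. All objects are fibrant, and free crossed complexes are cofibrant [BG, AL].

**(F2)** Cubical sets, with $\square^p\otimes\square^q=\square^{p+q}$, form a biclosed monoidal model category $\mathrm{cSet}$. Its cofibrations are the monomorphisms, generated by the maps $\partial\square^n\subset\square^n$. Triangulation $T$, given by $T\square^n=\Delta[1]^n$, is a strong monoidal left Quillen equivalence to simplicial sets [Ci, §8.4; Ja]. Let $U$ be its right adjoint. The singular cubical set functor is $S_\square=U\operatorname{Sing}$.

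**(F3)** The fundamental crossed complex functors $\pi:\mathrm{sSet}\to\mathrm{Crs}$ and $\Pi:\mathrm{cSet}\to\mathrm{Crs}$ are left Quillen, and $\Pi$ is strong monoidal. Their right adjoints $N$ and $N_\square$ preserve $\pi_0$ and all homotopy groups. The unit $K\to N_\square\Pi K$ is an isomorphism on $\pi_0$ and $\pi_1$. On higher homotopy groups it is the Hurewicz map of the universal cover [BH2, BHS]. We put $BC=|N_\square C|$.

**(F4)** There are natural, associative, unital homotopy equivalences
$$a:\pi(K\times L)\to\pi K\otimes\pi L,\qquad b:\pi K\otimes\pi L\to\pi(K\times L)$$
with $ab=1$ [To]. Put $\underline{\mathrm{Crs}}(D,C)_n=\operatorname{Hom}(D\otimes\pi\Delta[n],C)$. Then $a^*:\underline{\mathrm{Crs}}(\pi K,C)\to\underline{\mathrm{sSet}}(K,NC)$ is a homotopy equivalence, and $N$ is a simplicial functor [BGPT2, §§2, 4].

**(F5)** Abelianization $\mathrm{ab}:\mathrm{Crs}\to\mathrm{Ch}_{\ge0}$ is the functor of [BH1] followed by coinvariants. In degree $0$ it is free on the objects, and in degree $1$ it is the universal abelian group of the groupoid $C_1$. In degree $k\ge2$ it is $\bigoplus_vC_k(v)^{ab}$ modulo the action of $C_1$. It is strong monoidal. It sends $\pi K$ to the normalized chains $\operatorname{ch}K$, and sends $a,b$ to the classical Alexander–Whitney and shuffle maps [BH1, To].

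**(F6)** Elmendorf's construction sends a simplicial functor $M:\mathcal S^{op}\to\mathrm{sSet}$ to a $G$-space $cM$ whose diagram $\operatorname{Sing}(cM)^\bullet$ is weakly equivalent to $M$. If $M$ is Kan-valued and $X$ is a $G$-CW complex, then
$$\operatorname{Sing}\operatorname{Map}_G(X,cM)\simeq\operatorname{Coh}(\operatorname{Sing}X^\bullet,M).$$
The classifying $G$-space of [BGPT2] is $cNC$. In general, $\operatorname{Coh}(D,C)$ is the coherent end, that is, the totalized cobar construction, of the bifunctor of mapping complexes from $D(y)$ to $C(x)$. Coherent ends preserve levelwise weak equivalences of Kan-valued simplicial bifunctors [El, CP1, CP2].

### 2.1 Modules

Let $\mathcal V$ be $\mathrm{cSet}$, $\mathrm{sSet}$, $\mathrm{Crs}$ or $\mathrm{Ch}_{\ge0}$. We write composition in a small $\mathcal V$-category as $\mathcal B(y,z)\otimes\mathcal B(x,y)\to\mathcal B(x,z)$, and all modules are right modules. The category $\mathcal V$ acts on modules by $(J\otimes P)(x)=J\otimes P(x)$. Define $\operatorname{HOM}(P,M)\in\mathcal V$ by
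$$\operatorname{Hom}_{\mathcal V}(J,\operatorname{HOM}(P,M))=\operatorname{Hom}_{\mathcal B}(J\otimes P,M).$$

The next lemma is standard (compare [SS]). We recall the proof because $\mathrm{cSet}$ is not symmetric.

**Lemma 1.** *Let $\mathcal B$ and $\mathcal B'$ have cofibrant hom-objects.*

(i) *$\mathcal B$-modules form a model category with levelwise weak equivalences and fibrations. Cofibrations are levelwise cofibrations. The functor $\operatorname{HOM}(P,M)$ preserves weak equivalences between cofibrant $P$ and between fibrant $M$.*

(ii) *Let $q:\mathcal B\to\mathcal B'$ be the identity on objects and a weak equivalence on hom-objects. Then extension and restriction $q_!\dashv q^*$ form a Quillen equivalence, and $P\to q^*q_!P$ is a weak equivalence for cofibrant $P$.*

*Proof.* Colimits of modules are computed levelwise. If $i$ is a generating cofibration or generating trivial cofibration of $\mathcal V$, then $i\otimes\mathcal B(-,x)$ is levelwise a cofibration or trivial cofibration, respectively. So these maps generate the transferred model structure. The pushout-product axiom for the action of $\mathcal V$ reduces, on generators, to that of $\mathcal V$. This gives (i).

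The unit in (ii) is a weak equivalence on $J\otimes\mathcal B(-,x)$ for cofibrant $J$. The functor $q^*q_!$ preserves colimits and sends cofibrations to levelwise cofibrations. Cell induction and the gluing lemma therefore give the claim for all cofibrant $P$. Finally, $q^*$ preserves and reflects weak equivalences. ∎

### 2.2 Simplicial diagrams

Let $m$ denote composition in $\mathcal S$. By adjunction, a simplicial diagram is a family of unital maps $\mu:C(y)\otimes\pi\mathcal S(x,y)\to C(x)$ satisfying

$$\mu\,(1\otimes\pi m)=\mu\,(\mu\otimes1)(1\otimes a)\quad\text{on }C(z)\otimes\pi\big(\mathcal S(y,z)\times\mathcal S(x,y)\big).\tag{2}$$

Make $\pi\mathcal S$ a $\mathrm{Crs}$-category with composition $(\pi m)b$. Precomposing (2) with $1\otimes b$ shows that $C$ is a $\pi\mathcal S$-module.

Let $\epsilon:\pi NC\to C$ be the counit. The action of $\mathcal S$ on $NC$ is adjoint to $\mu(\epsilon\otimes1)a$. Since $ab=1$, it follows that **$\epsilon$ is a map of $\pi\mathcal S$-modules**.

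**Lemma 2.** *Let $C,D$ be simplicial diagrams over any small simplicial category. Let $k:K\to ND$ be a map of simplicial modules, with levelwise adjoints $k^\flat:\pi K(y)\to D(y)$. Then*
$$\rho=a^*\circ(k^\flat)^*:\ \underline{\mathrm{Crs}}(D(y),C(x))\to\underline{\mathrm{sSet}}(K(y),NC(x))$$
*is simplicially natural in both $x$ and $y$.*

*Proof.* Apply the simplicial functor $N$ and then precompose with $k$. This operation is simplicially natural. It sends a simplex $\varphi$ to the adjoint of
$$\varphi\,(\epsilon\otimes1)\,a\,\pi(k\times1)=\varphi\,(k^\flat\otimes1)\,a,$$
so it equals $\rho$. ∎

## 3. Proof of Theorem A

Put $\mathcal A=S_\square\mathcal O$, so that $\mathcal P=\Pi\mathcal A$. Since $\Pi$ is strong monoidal, $\Pi\dashv N_\square$ lifts levelwise to a Quillen adjunction between $\mathcal A$-modules and systems. The isomorphism $\Pi(J\otimes K)\cong\Pi J\otimes\Pi K$ gives

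$$\operatorname{HOM}(K,N_\square C)\cong N_\square\operatorname{HOM}(\Pi K,C).\tag{3}$$

### 3.1 The classifying $G$-space

A $G$-space $Y$ defines a fibrant $\mathcal A$-module $RY(x)=S_\square(Y^x)$, and hence a system $FY=\Pi RY$. The functor $R$ has a left adjoint
$$LM=\operatorname{coeq}\Big(\coprod_{x,y}|M(y)|\times|\mathcal A(x,y)|\times x\rightrightarrows\coprod_x|M(x)|\times x\Big).$$
It satisfies $L\mathcal A(-,x)=x$ and $L(J\otimes M)=|J|\times LM$. So $L$ takes cell modules to $G$-cell complexes, and $\operatorname{HOM}(M,RY)=S_\square\operatorname{Map}_G(LM,Y)$.

The following is a cubical form of Elmendorf's theorem.

**Lemma 3.** (i) *Let $J\subset J'$ be a coproduct of inclusions $\partial\square^{n}\otimes\mathcal A(-,x)\subset\square^{n}\otimes\mathcal A(-,x)$. Given a map $J\to M$ and a weak equivalence $M\to RY$, the map $M\cup_JJ'\to R(Y\cup_{LJ}LJ')$ is a weak equivalence.*

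(ii) *The unit $K\to RLK$ is a weak equivalence for cofibrant $K$.*

*Proof.* Fixed points commute with pushouts along closed inclusions. So at an orbit $z$ we must compare $|M(z)|$, with the spaces $I^n\times|S_\square\mathcal O(z,x)|$ attached, to $Y^z$, with the spaces $I^n\times\mathcal O(z,x)$ attached. The counit $|S_\square\mathcal O(z,x)|\to\mathcal O(z,x)$ is a weak equivalence. The gluing lemma for closed Hurewicz cofibrations gives (i).

Cubes are compact, so $R$ commutes with sequential colimits of closed inclusions. Part (ii) follows from (i) by induction and passage to retracts. ∎

Thus $L\dashv R$ is a Quillen equivalence. In particular, the weak equivalence class of $RY$ determines that of $Y$.

Let $QM\to M$ be a functorial trivial fibration from a cell module. Define
$$B^GC=LQN_\square C.$$
Lemma 3 gives natural weak equivalences of fibrant modules $RB^GC\leftarrow QN_\square C\to N_\square C$. These identify the fixed sets of $B^GC$.

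Suppose $X$ has $G$-CW homotopy type, and $K\to RX$ is a weak equivalence with $K$ cofibrant. By Lemma 3 and the equivariant Whitehead theorem, $LK\to X$ is a $G$-homotopy equivalence. Lemma 1 and (3) now give weak equivalences, natural in $C$,

$$\begin{aligned}S_\square\operatorname{Map}_G(X,B^GC)&\to\operatorname{HOM}(K,RB^GC)\leftarrow\operatorname{HOM}(K,QN_\square C)\\&\to\operatorname{HOM}(K,N_\square C)\cong N_\square\operatorname{HOM}(\Pi K,C).\end{aligned}\tag{4}$$

### 3.2 The cellular model: part 1

All cubical sets are cofibrant, so $\Pi$ preserves weak equivalences. Hence $\Pi K$ is a cofibrant replacement of $FX$. By Lemma 1, any other cofibrant replacement may be used in the last term of (4). We construct one with the stated generators.

Let $X_n$ be the $n$-skeleton. Let $J_n\subset J_n'$ be the coproduct of Lemma 3(i), with one summand for each $n$-cell of $X$. The characteristic maps give a map of pairs
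$$(\Pi J_n',\Pi J_n)\to(FX_n,FX_{n-1}).$$
By Lemma 3(i) and (F3), the corresponding square is a levelwise homotopy pushout.

Start with $P_{-1}=\emptyset$. Suppose we have a weak equivalence $p:P_{n-1}\to FX_{n-1}$ with $P_{n-1}$ cofibrant. All systems are fibrant, so the attaching map $\Pi J_n\to FX_{n-1}$ is homotopic to $p\psi$ for some $\psi:\Pi J_n\to P_{n-1}$. Extend this homotopy over $\Pi J_n'$, with values in $FX_n$.

A homotopy of maps of pairs does not affect the property of being a homotopy pushout. So the end of the homotopy gives a weak equivalence
$$P_n:=P_{n-1}\cup_\psi\Pi J_n'\to FX_n$$
extending $p$. Put $P_X=\operatorname{colim}P_n$. Homotopy groups of crossed complexes commute with filtered colimits, so $P_X\to\operatorname{colim}FX_n=FX$ is a weak equivalence.

The crossed complex $\Pi\square^n$ is obtained from $\Pi\partial\square^n$ by freely adjoining one generator of dimension $n$. So $P_X$ has the stated generators. Realizing (4), and then taking components, proves part 1.

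### 3.3 The conjugation action: part 2

The modules $W_y=R(y\times X)$ form an $\mathcal A$-bimodule, through maps $\mathcal A(y,y')\otimes W_y\to W_{y'}$. Apply the small object argument in bimodules to the inclusions
$$\mathcal A(y_0,-)\otimes(\partial\square^n\subset\square^n)\otimes\mathcal A(-,x_0).$$
This gives a levelwise weak equivalence $W'\to W$. Evaluated at a fixed $y$, each of these inclusions is a cofibration of right modules. So each $W'_y$ is cofibrant. Define
$$C^X(y)=\operatorname{HOM}(\Pi W_y',C).$$
Precomposition with the left action makes $C^X$ a system.

Apply (4) to $W_y'\to R(y\times X)$. Every map in (4) respects precomposition, so we obtain a zigzag of weak equivalences of modules in the variable $y$. Its ends are $R\operatorname{Map}(X,B^GC)$ and $N_\square C^X$. Lemma 3 proves part 2.

### 3.4 Comparison: part 3

The iterated maps $b:(\pi\Delta[1])^{\otimes n}\to\pi(\Delta[1]^n)$ commute with cubical faces and degeneracies. They extend by colimits to a natural transformation $\theta:\Pi\to\pi T$, which is monoidal because $b$ is associative. On representables $\theta$ is a map between contractible crossed complexes. Both functors are left Quillen, so skeletal induction shows that $\theta$ is always a weak equivalence.

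Composing with the counit of $T\dashv U$ gives a monoidal transformation $\beta:\Pi U\to\pi$. In particular we get an enriched functor $\mathcal P=\Pi U\mathcal S\to\pi\mathcal S$. By §2.2, restriction along this functor makes every simplicial diagram $C$ a system.

The composite $\epsilon\beta:\Pi UNC\to\pi NC\to C$ is a map of systems. So its adjoint

$$\gamma:UNC\to N_\square C\tag{5}$$

is a map of $\mathcal A$-modules. Levelwise, $\gamma$ is the transformation of right Quillen functors conjugate to $\theta$. It is therefore a weak equivalence [Ho, Corollary 1.4.4].

By (F6), $R(cNC)\simeq UNC\simeq N_\square C$. So $cNC$ is weakly $G$-equivalent to $B^GC$. This completes the proof of Theorem A. ∎

*Remark.* A homotopy coherent diagram in the sense of [BGPT2] is a simplicial diagram over a resolution $\widetilde{\mathcal S}\to\mathcal S$. It is thus a $\pi\widetilde{\mathcal S}$-module. Lemma 1(ii), applied to $\pi\widetilde{\mathcal S}\to\pi\mathcal S\leftarrow\mathcal P$, rectifies it to a system.

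Theorem A also extends a classification theorem of Whitehead [Wh] to all topological groups.

**Corollary 4.** *Let $Y$ be a $G$-space. Let $n(H)\ge2$ be integers such that $\pi_i(Y^H)=0$ for $1<i<n(H)$, at all base points. The map $[X,Y]_G\to[P_X,FY]$ is bijective if all cells $G/H\times D^k$ of $X$ have $k\le n(H)$. It is surjective if they have $k\le n(H)+1$.*

*In particular, two $G$-CW complexes $X,Y$ whose cells all have $k\le3$ are $G$-homotopy equivalent if and only if $P_X$ and $P_Y$ are homotopy equivalent.*

*Proof.* Under Theorem A, the map is induced by the unit $RY\to N_\square FY$. By (F3) and the Hurewicz theorem, this unit is an $(n(H)+1)$-equivalence at $G/H$. Lifting maps and homotopies cell by cell proves the first assertion.

Now take $n(H)=2$. An equivalence $P_X\to P_Y\simeq FY$ is realized by a $G$-map. On each fixed set this map is an isomorphism on $\pi_0$, on $\pi_1$, and on the homology of universal covers. Hence it is a $G$-homotopy equivalence. The converse holds because $F$ preserves weak equivalences. ∎

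## 4. Proof of Theorem B

For an $n$-simplex $\sigma$, let $\sigma[i,j]$ be its face on the vertices $i,\dots,j$. In a linear simplicial diagram $E$, each $\sigma\in\mathcal S(x,y)_n$ acts by an operator $f(\sigma):E(y)\to E(x)$ of degree $n$. We write operators on the right. Identity vertices act as identities, degenerate simplices act as zero, and (2) becomes

$$f(\sigma\sigma')=\sum_{i=0}^nf(\sigma[0,i])\,f(\sigma'[i,n]).\tag{6}$$

By (F5), $\mathrm{ab}\,C$ is a linear simplicial diagram whenever $C$ is a simplicial diagram.

To see why (6) is restrictive, take paths $g,h$ in a torus. Then $f(s_1g\cdot s_0h)=f(g)f(h)$, whereas $f(s_0h\cdot s_1g)=0$. The two simplices are equal, so $f(g)f(h)=0$. We now prove a much stronger vanishing statement.

### 4.1 Connected groups

Let $Z$ be a compact connected Lie group. Its commutator subgroup $Z'$ is closed, connected and semisimple, and $Z/Z'$ is a torus. Call a singular simplex in a torus *affine* if it lifts to an affine map into the universal cover.

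Let $\Gamma(Z)\subset\operatorname{Sing}Z$ consist of the simplices whose image in $Z/Z'$ is affine. This is a simplicial subgroup containing the constant simplices, and it is functorial in $Z$.

**Proposition 5.** *Let $f$ assign to each simplex of $\Gamma=\Gamma(Z)$ an element of a ring. Suppose $f$ satisfies (6), sends the identity vertex to $1$, and vanishes on degenerate simplices. Then $f$ vanishes on $\Gamma_n$ for all $n\ge2$.*

*Proof.* Fix $n\ge2$, and put $J=\{g\in\Gamma_n: d_0g=d_ng=1\}$.

*Step 1: $J$ is perfect as an abstract group.* Let $A\subset\Delta^n$ be the union of the $0$th and $n$th facets. It is contractible and contains every vertex. An affine simplex that is trivial on $A$ is therefore trivial. Hence
$$J=\operatorname{Map}\big((\Delta^n,A),(Z',1)\big).$$
Since $A$ is a strong deformation retract of $\Delta^n$, this group is path connected in the uniform topology. It is thus generated by any neighbourhood of its identity.

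Choose $X_j,Y_j$ in the Lie algebra of $Z'$ such that the brackets $[X_j,Y_j]$ form a basis. The logarithm of the group commutator $[\exp sX_j,\exp tY_j]$ is smooth near $(0,0)$ and vanishes on both axes. So it equals $st\,\Phi_j(s,t)$, where $\Phi_j$ is smooth and $\Phi_j(0,0)=[X_j,Y_j]$. Set
$$c_j(r)=\big[\exp(\sqrt{|r|}\,X_j),\ \exp(\operatorname{sgn}(r)\sqrt{|r|}\,Y_j)\big].$$
The derivative of $\log c_j(r)$ is $[X_j,Y_j]+O(\sqrt{|r|})$, so $c_j$ is $C^1$ near $0$. By the inverse function theorem, $(r_j)\mapsto\prod_jc_j(r_j)$ is a local homeomorphism at $0$.

Consequently there are a neighbourhood $V$ of $1\in Z'$ and continuous maps $u_j,v_j:V\to Z'$, preserving $1$, such that $z=\prod_j[u_j(z),v_j(z)]$ for $z\in V$. If $g\in J$ takes values in $V$, then $g=\prod_j[u_j\circ g,\,v_j\circ g]$ is a product of commutators in $J$. Such elements generate $J$, so $J$ is perfect.

*Step 2: $f$ vanishes on $J$.* Let $g,h\in\Gamma_n$ with $d_ng=1$. The simplices $g[0,i]$ with $0<i<n$ are degenerate, so (6) gives

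$$f(gh)=f(h)+f(g)\,f(h[n,n]).\tag{7}$$

For $g,h\in J$ this reads $f(gh)=f(g)+f(h)$. A homomorphism from a perfect group to an abelian group is zero. So $f(J)=0$.

*Step 3.* Let $h\in\Gamma_n$. Put
$$y=s_{n-1}d_nh,\qquad u=hy^{-1},\qquad v=s_0d_0u.$$
Then $d_nu=1$, $d_0v=d_0u$, and $d_nv=s_0d_0d_nu=1$. So $g=uv^{-1}$ lies in $J$, and $h=gvy$. Applying (7) twice gives
$$f(h)=f(vy)=f(y)+f(v)f(y[n,n]).$$
This is zero because $y$ and $v$ are degenerate. ∎

### 4.2 The orbit category

Let $G$ be a compact Lie group. For a subgroup $K$, let $Z(K)$ be the identity component of its centralizer. This group acts on $\mathcal O(G/K,y)=y^K$. Call a simplex of $y^K$ *straight* if it has the form $t\mapsto w(t)p$, with $w\in\Gamma(Z(K))$ and $p\in y^K$.

**Lemma 6.** *The straight simplices form a simplicial subcategory $\mathcal S'\subset\mathcal S$ containing all vertices. Each inclusion $\mathcal S'(x,y)\subset\mathcal S(x,y)$ is a weak equivalence.*

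*Proof.* Vertices are straight, and simplicial operators preserve straightness. Take straight simplices $w(t)gH$ in $(G/H)^K$ and $w'(t)p$ in $y^H$. Their composite is
$$t\mapsto w(t)\,\big(gw'(t)g^{-1}\big)\,gp.$$
Since $K\subset gHg^{-1}$, conjugation by $g$ is a homomorphism $Z(H)\to Z(K)$. By functoriality of $\Gamma$, the composite is straight.

Put $Z=Z(K)$ and $\Gamma=\Gamma(Z)$. The fixed set $y^K$ is a closed submanifold of $y$. Its tangent space at $p$ is $(\mathfrak g/\mathfrak g_p)^K$, where $\mathfrak g_p$ is the Lie algebra of the isotropy group. By averaging over $K$, this space is the image of $\mathfrak g^K=\operatorname{Lie}Z$. So the $Z$-orbits are open, and they are the components of $y^K$.

Consider one component $Z/Z_p$. On it, the inclusion in question is
$$\Gamma/\Gamma_p\to\operatorname{Sing}Z/\operatorname{Sing}Z_p,\qquad\text{where }\Gamma_p=\Gamma\cap\operatorname{Sing}Z_p.$$
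By the exact sequences of these principal fibrations, it suffices to prove that $\Gamma\cap\operatorname{Sing}Z_1\to\operatorname{Sing}Z_1$ is a weak equivalence for every closed subgroup $Z_1\subset Z$.

Let $\bar Z_1$ be the image of $Z_1$ in $Z/Z'$. Our map is the pullback, along the Kan fibration $\operatorname{Sing}Z_1\to\operatorname{Sing}\bar Z_1$, of the inclusion of the affine simplices of $\bar Z_1$. Each component of $\bar Z_1$ is an affine space modulo a lattice. The affine simplices and the singular simplices of that affine space both form contractible simplicial sets, on which the lattice acts freely. So the inclusion is a weak equivalence, and so is its pullback. ∎

### 4.3 Completion of the proof

Let $E$ be a linear simplicial diagram. The formula $r_z(gK)=gz^{-1}K$ defines a homomorphism $r:Z(K)\to\mathcal O(G/K,G/K)$. Proposition 5 applies to $w\mapsto f(r_w)$.

The straight simplex $wp$ is the composite of $r_{w^{-1}}$ with the constant simplex at $p$. So (6) gives $f(wp)=f(p)f(r_{w^{-1}})$. Hence **every straight simplex of dimension at least $2$ acts as zero on $E$**.

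By Lemma 6, straight cycles represent all integral and rational homology classes of $\mathcal O(x,y)$. This proves the second paragraph of Theorem B.

Put $\mathcal D'=\operatorname{ch}\mathcal S'$. The action on $E$ is a chain map, so boundaries of straight $2$-simplices also act as zero. Thus the restriction of $E$ to $\mathcal D'$ is a $\tau\mathcal D'$-module.

The map $\tau\mathcal D'\to\tau\mathcal D$ is an isomorphism in degree $0$, on $H_0$, and on $H_1$. So it is an isomorphism. We obtain a $\tau\mathcal D$-module $E'$ with the same restriction to $\mathcal D'$ as $E$. By Lemma 1(ii), $E$ and $E'$ are quasi-isomorphic as $\mathcal D$-modules.

Conversely, $ba$ induces the identity on the truncation $\tau\operatorname{ch}(K\times L)$, for any simplicial sets $K,L$. Indeed, it is the identity in degree $0$. In degree $1$ it replaces the diagonal of a square by two sides, which changes it by a boundary. For a $\tau\mathcal D$-module, precomposing the associativity law with $a$ therefore gives (6). So every $\tau\mathcal D$-module is a linear simplicial diagram. ∎

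## 5. Proof of Theorem C

Theorem A gives (b) ⇒ (c) ⇒ (d). We prove that (a) implies (b) and (e), and that (d) and (e) fail when $\dim G\ge2$.

### 5.1 Groups of dimension at most one

Let $\mathcal G(x,y)$ be the fundamental groupoid of $\mathcal O(x,y)$, regarded as a crossed complex that is trivial above dimension $1$. The natural map from tensor products to cartesian products makes $\mathcal G$ a $\mathrm{Crs}$-category. There are enriched functors $\mathcal P\to\pi\mathcal S\to\mathcal G$. Call their composite $q$.

The map $ba$ commutes with the two projections of a product, so it induces the identity on fundamental groupoids. Hence every $\mathcal G$-module satisfies (2) and is a simplicial diagram. Its associated system is its restriction along $q$.

Assume $\dim G\le1$. Then each $\mathcal O(x,y)$ is a finite disjoint union of points and circles. So $\mathcal G(x,y)$ is a free groupoid, hence cofibrant, and $q$ is a weak equivalence on hom-objects. By Lemma 1(ii), $P\to q^*q_!P$ is a weak equivalence for every cofibrant system $P$. This proves (b).

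For (e), choose a cofibrant replacement $K\to RX$, and put $D=q_!\Pi K$. This is a simplicial diagram with cofibrant values, and the unit $u:\Pi K\to D$ is a weak equivalence of systems. By (5), the adjoint of $u$ is homotopic to $\gamma l$ for some $l:K\to UND$.

Let $K'$ be the extension of the cofibrant $T\mathcal A$-module $TK$ along the counit $T\mathcal A\to\mathcal S$. By Lemma 1(ii), $TK\to K'$ is a levelwise weak equivalence. So the induced map $K'\to\operatorname{Sing}X^\bullet$ is a weak equivalence.

The map $l$ induces $k:K'\to ND$. The composite
$$\Pi K(y)\xrightarrow{\theta}\pi TK(y)\to\pi K'(y)\xrightarrow{k^\flat}D(y)$$
is adjoint to $\gamma l$, so it is homotopic to $u$. Hence $k^\flat$ is a weak equivalence between cofibrant crossed complexes.

For every simplicial diagram $C$, the map $\rho$ of Lemma 2 is therefore a weak equivalence of Kan-valued bifunctors. By (F6),
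$$\operatorname{Coh}(D,C)\simeq\operatorname{Coh}(K',NC)\simeq\operatorname{Coh}(\operatorname{Sing}X^\bullet,NC)\simeq\operatorname{Sing}\operatorname{Map}_G(X,B^GC).$$
This proves (e).

From now on $d=\dim G\ge2$. Write $e$ for the free orbit and $G^0$ for the identity component. For an abelian group $V$ and $n\ge2$, let $V[n]$ be the one-object crossed complex with $V$ in dimension $n$.

### 5.2 Failure of (d)

Put $k=d+2$ and $n=k+d=2k-2$. The constant simplicial diagram $\mathbb Q[n]$ has classifying $G$-space $K(\mathbb Q,n)$ with trivial action, up to weak $G$-equivalence. Let
$$Y=\operatorname{Map}(G,K(\mathbb Q,n)).$$
Then $\pi_iY=H^{n-i}(G;\mathbb Q)$, so $Y$ is $(k-1)$-connected. By the rational Hurewicz theorem, $\pi_nY\otimes\mathbb Q\to H_n(Y;\mathbb Q)$ is an isomorphism.

The pairing induced by the action,

$$H_k(Y;\mathbb Q)\otimes H_d(G;\mathbb Q)\to H_n(Y;\mathbb Q),\tag{8}$$

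is nonzero. To see this, choose $\varphi:S^k\times G\to K(\mathbb Q,n)$ that is nonzero on $[S^k]\times[G^0]$. Let $\hat\varphi:S^k\to Y$ be its adjoint. The map $(s,g)\mapsto g\hat\varphi(s)$, followed by evaluation at $1\in G$, is $(s,g)\mapsto\varphi(s,g^{-1})$. This is nonzero on $[S^k]\times[G^0]$.

Suppose $Y$ is weakly $G$-equivalent to $B^GC$ for a simplicial diagram $C$. By §2.2, the counit induces a map of $H_*(G;\mathbb Q)$-modules
$$\epsilon_*:H_*(Y;\mathbb Q)\cong H_*(NC(e);\mathbb Q)\to H_*(\mathrm{ab}\,C(e)\otimes\mathbb Q).$$

The crossed complex $C(e)$ is simply connected. In dimensions $j\ge3$ its groupoid acts through the fundamental groupoid. So $(\mathrm{ab}\,C(e))_j\cong C(e)_j(v)$ for any object $v$. It follows that the composite
$$\pi_nNC(e)\to H_n(NC(e))\to H_n(\mathrm{ab}\,C(e)),$$
which sends an $n$-cycle of $C(e)$ to its own class, is an isomorphism. So $\epsilon_*$ is an isomorphism in degree $n$.

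By Theorem B, $H_d(G;\mathbb Q)$ acts as zero on the target of $\epsilon_*$. Hence (8) is zero, a contradiction.

### 5.3 Failure of (e)

Take $X=G$, and suppose that $D$ satisfies (1). This means that

$$\operatorname{Coh}(D,C)\simeq NC(e)\quad\text{for all simplicial diagrams }C.\tag{9}$$

*Reduction to the free orbit.* Only $e$ admits a $G$-map to $e$. So any simplicial action of $\mathcal S(e,e)$ on a crossed complex extends to a simplicial diagram that is empty away from $e$.

Apply (9) to the diagram that is a point at $e$ and empty elsewhere. A coherent transformation to it exists, so $D(x)=\emptyset$ for $x\ne e$. Also $D(e)\ne\emptyset$, since otherwise $\operatorname{Coh}(D,C)$ would always be a point.

For such a $D$, the coherent end involves only the object $e$. It is the space of homotopy fixed points of the simplicial group $\mathcal S(e,e)$, acting by conjugation on $\underline{\mathrm{Crs}}(D(e),C(e))$.

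Let $\Lambda$ be the identity component of $\mathcal S(e,e)$. Put $n=d+2$ and
$$M=\underline{\mathrm{Crs}}(D(e),\mathbb Q[n]).$$
Take $C(e)=V[n]$, where $V=\mathbb Q[\pi_0G]$ is the regular representation. Then $\underline{\mathrm{Crs}}(D(e),V[n])=\prod_{\pi_0G}M$ is coinduced from the $\Lambda$-space $M$. So (9) gives

$$M^{h\Lambda}\simeq K(V,n).\tag{10}$$

*A comparison map.* Choose a set $I$ of objects of $D(e)$, one in each component. Let $k:I\times\Lambda\to ND(e)$ be the orbit map. Lemma 2 gives a $\Lambda$-map
$$\rho:M\to M':=\underline{\mathrm{sSet}}(I\times\Lambda,N\mathbb Q[n]).$$
It preserves the zero elements, which are fixed by $\Lambda$. We use them as base points.

By (F5) and the Dold–Kan correspondence, for $0\le j\le n$ the map induced by $\rho$ on $\pi_{n-j}$ is
$$H^j(\mathrm{ab}\,D(e);\mathbb Q)\to H^j(I\times G^0;\mathbb Q).$$
It is dual to the map on rational homology induced by $(v,\sigma)\mapsto v\cdot f(\sigma)$.

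For $j=0$ this is an isomorphism, by the choice of $I$. For $j=d$ it is zero by Theorem B, while its target is nonzero. So $\rho$ is an isomorphism on $\pi_n$ and is not surjective on $\pi_2$.

*The contradiction.* We use the following observation. Let $\Lambda$ act on a Kan complex $W$, fixing a base point, and suppose $\pi_iW=0$ for $i>r$, where $r\ge1$. Then
$$\pi_r(W^{h\Lambda})\cong\pi_rW.\tag{11}$$
Indeed, homotopy fixed points commute with loops. The space $\Omega^rW$ is equivalent to the discrete set $\pi_rW$, on which the connected group $\Lambda$ acts trivially.

The $\Lambda$-space $M'$ is coinduced from the trivial group, so $M'^{h\Lambda}\simeq\prod_IK(\mathbb Q,n)$. Neither $M$ nor $M'$ has homotopy above degree $n$. By (11), $\rho^{h\Lambda}$ is an isomorphism on $\pi_n$. By (10), it is therefore a weak equivalence.

Let $W$ be the homotopy fibre of $\rho$ over zero. Then $W^{h\Lambda}$ is contractible. On the other hand, $\pi_iW=0$ for $i>n$, and $\pi_1W\ne0$ because $\rho$ is not surjective on $\pi_2$. Applying (11) to the highest nonzero homotopy group of $W$ gives a contradiction.

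So no such $D$ exists. This completes the proof of Theorem C. ∎
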